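\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}
\title{Automorphisms of models of arithmetic\\ that cannot be extended}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\PA}{\mbox{PA}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\begin{document}
\maketitle
\begin{abstract}
We show that every countable recursively saturated model of Peano
arithmetic has an automorphism that extends to no recursively saturated
proper elementary end extension. This settles the extension problem of
Kossak and Kotlarski in the negative. The counterexamples form a dense
meagre subset of the automorphism group.
\end{abstract}
\tableofcontents

\section{Introduction}

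\subsection{End extensions and automorphisms.}

A model of Peano arithmetic [PA for short] is {\em recursively saturated}
if it realizes every finitely satisfiable recursive set of formulas with
finitely many parameters. The countable recursively saturated models are
the usual setting for the study of automorphisms in arithmetic. Each of
them has continuum many automorphisms, and each is determined by its
theory and its standard system.

MacDowell and Specker proved that every model $M$ of PA has a proper
elementary end extension. Gaifman \cite{gaifman} made the construction
canonical, and it follows from his work that every automorphism of $M$
extends to an automorphism of such an extension. But Gaifman's extensions
are never recursively saturated.

On the other hand, a countable recursively saturated model always has
recursively saturated proper elementary end extensions. It is natural to
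ask for both properties at once.

\subsection{The extension problem.}

Call an automorphism $f$ of $M$ {\em extendable} if it extends to an
automorphism of some recursively saturated proper elementary end extension
of $M$. Is every automorphism of a countable recursively saturated model
of PA extendable? The question goes back to the work of Kossak and
Kotlarski \cite{kk88,kk96}, and is among the problems collected by Kossak
\cite{kossak} in 1995. We know of no earlier answer, for any model $M$.

The earlier results mostly concern a fixed extension $N$. Kossak and
Kotlarski showed that, under a mild hypothesis on the cut $M$ in a
countable recursively saturated $N$, an automorphism of $M$ extends to $N$
just when it permutes the subsets of $M$ coded in $N$. It is also known
that $N$ can be chosen so that no nontrivial automorphism of $M$ extends
to it [see \cite{ks91,ks06}].

The order of the quantifiers matters here. In the problem, $f$ is given
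first, and $N$ may be tailored to it. A counterexample must defeat all the
possible $N$ simultaneously.

Recall that a {\em class} of $M$ is a subset all of whose bounded initial
parts are coded in $M$. We prove two theorems.

\begin{theorem}
\label{main}
Let $M$ be a countable recursively saturated model of PA, and let
$\bar a$, $\bar b$ be finite tuples from $M$ with the same type. Then $M$
has an automorphism $f$ with $f(\bar a)=\bar b$ such that, for every
integer $r\neq 0$:
\begin{enumerate}
\item Every class of $M$ that is invariant under $f^r$ is definable in $M$.
\item $f^r$ does not extend to an automorphism, or even to an elementary
self-embedding, of any recursively saturated proper elementary end
extension of $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{generic}
Let $M$ be a countable recursively saturated model of PA. Then the
extendable automorphisms are comeagre in ${\rm Aut}(M)$.
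\end{theorem}

Remarks:
\begin{enumerate}
\item ${\rm Aut}(M)$ is a Polish group under pointwise convergence. So the
two theorems say that the counterexamples are dense but meagre. It follows
that the extendable automorphisms are not closed under composition, since
every element of a Polish group is a product of two elements of any given
comeagre set.

\item Given $a\in M$, we can instead arrange in Theorem~\ref{main} that the
fixed points of $f$ form an elementary initial segment containing $a$.

\item The extensions in Theorem~\ref{main} may have any cardinality. Those
produced for Theorem~\ref{generic} are countable.
\end{enumerate}

The method comes from Solovay's determination of the consistency strength
of NFUB \cite{solovay}. Solovay enlarges a model with an automorphism $j$
by adjoining indiscernibles indexed by the integers. His new automorphism
is the lift of $j$ composed with the shift of the indiscernibles. An
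argument with supports shows that it has no new fixed points, and this
allows the step to be repeated. He repeats it in order to code more and
more subsets of the fixed part. We repeat it for the opposite purpose: at
each step we give up some of the structure that the automorphism
preserves, until no undefinable invariant class is left.

Two other ingredients are borrowed. In arithmetic, the single step is in
substance due to Gaifman \cite{gaifman}; Enayat \cite{enayat} has used such
iterated ultrapowers to prescribe fixed points. The idea of shortening a
satisfaction class along a chain of conservative extensions comes from
Schmerl's construction of uncountable recursively saturated models with no
undefinable classes \cite{schmerl}. A countable model always has
undefinable classes. In our argument the absence of new fixed points takes
over the work that uncountability does in Schmerl's.

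Section 2 shows that an extendable automorphism with enough fixed points
preserves an undefinable class. Section 3 prepares the starting model and
reduces Theorem~\ref{main} to the construction of a certain end extension.
Section 4 builds that extension as the union of a tower, using a lemma for
the successor step which is proved in Section 5. Section 6 proves
Theorem~\ref{generic}.

\section{Getting an invariant class}

\subsection{Outline}

A recursively saturated end extension of $M$ contains a code $s$ for truth
on an interval that includes all of $M$. The image of $s$ under an
automorphism is another such code. The two codes agree on all standard
formulas, and hence on some nonstandard stretch of formulas. Their common
part is the class we want.

\subsection{Conventions}

$\PA^*$ is PA with one extra unary predicate, which is allowed in the
induction axioms. A set $X\subseteq M$ is {\em inductive} if
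$(M,X)\models\PA^*$. The word ``definable'' allows parameters, and
``$0$-definable'' does not. By a {\em term} we mean a $0$-definable
function. Least witnesses provide Skolem terms in every model of $\PA^*$.

We write $\pr xy$ for the Cantor pairing function, $(z)_0$ and $(z)_1$ for
its inverses, and $x\in s$ for ``the $x^{th}$ binary digit of $s$ is $1$''.
We use pairing to treat finite tuples of parameters as single elements.

$M\prec_e N$ means that $N$ is a proper elementary end extension of $M$.
A set $X\subseteq M$ is then {\em coded in $N$} if
$X=\{x\in M\mid x\in s\}$ for some $s\in N$. Such an $X$ is a class of $M$,
because $X\cap[0,a]$ has a code below $2^{a+1}$. Inductive sets are also
classes.

A set $X$ is {\em invariant} under $h$ if $h[X]=X$. We say that $h$ has
{\em small fixed points} if below every nonstandard element there is a
nonstandard element fixed by $h$.

\subsection{Truth classes}

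Fix a recursive list $\varphi_0(x),\varphi_1(x),\ldots$ of the formulas of
arithmetic with no free variable other than $x$.

\begin{definition}
A class $T$ of $M$ is a {\em truth class} if, for every standard $i$ and
every $x\in M$, we have $\pr ix\in T$ iff $M\models\varphi_i(x)$.
\end{definition}

Nothing is required of $T$ at nonstandard $i$. The next lemma is classical.

\begin{lemma}
\label{truth}
\begin{enumerate}
\item No truth class of $M$ is definable in $M$.
\item A nonstandard model with an inductive truth class is recursively
saturated.
\end{enumerate}
\end{lemma}

Proof: Suppose that $\theta(z,q)$ defines a truth class $T$. Let
$\varphi_i(x)$ be $\neg\theta(\pr{(x)_0}{x},(x)_1)$, and put $x=\pr iq$.
Then $\varphi_i(x)$ holds iff $\pr ix\notin T$, which is a contradiction.

For the second claim, write a finitely satisfiable recursive type as
$\{\varphi_{i(n)}(\pr xa)\mid n\in\omega\}$, with $n\mapsto i(n)$
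recursive. The statement
\[ \exists x\,\forall n<m\ \ \pr{i(n)}{\pr xa}\in T \]
holds for every standard $m$. By overspill it holds for a nonstandard $m$,
and a witness realizes the type. $\Box$

\subsection{The obstruction}

\begin{proposition}
\label{obstruction}
Let $h$ be an automorphism of $M$ with small fixed points. Suppose that
$M\prec_e N$, that $N$ is recursively saturated, and that $h$ extends to an
elementary embedding $g:N\to N$. Then $M$ has a truth class which is coded
in $N$ and invariant under $h$.
\end{proposition}

Proof: Take $c\in N\setminus M$. The conditions
\[ \forall x\leq c\ [\pr ix\in s\iff\varphi_i(x)]\qquad(i\in\omega) \]
on $s$ form a recursive type. It is finitely satisfiable, since bounded
definable sets are coded. Let $s\in N$ realize it.

The element $g(s)$ satisfies the same conditions with $g(c)$ in place of
$c$. Since $g(c)>h(x)$ for all $x\in M$, and $h$ is onto, $g(c)$ lies above
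$M$. So $c'=\min(c,g(c))$ lies above $M$. For every standard $k$ we have,
in $N$,
\begin{equation}
\label{agree}
\forall i<k\ \forall x\leq c'\ [\pr ix\in s\iff\pr ix\in g(s)].
\end{equation}
By overspill, (\ref{agree}) holds for some nonstandard $k$, and so for all
smaller $k$. We may therefore take $k$ to be a nonstandard element of $M$
with $h(k)=k$. Put
\[ T=\{\pr ix\mid i<k,\ x\in M,\ \pr ix\in s\}. \]
This set is coded in $N$, and it is a truth class because $M\prec N$.

Let $i,x\in M$. We have $i<k$ iff $h(i)<k$. When $i<k$,
\[ \pr ix\in s\iff\pr{h(i)}{h(x)}\in g(s)\iff\pr{h(i)}{h(x)}\in s, \]
first because $g$ is elementary and then by (\ref{agree}). So $T$ is
invariant under $h$. $\Box$

\section{Getting an automorphism that does not extend}

\subsection{Facts that we quote}
\label{facts}

The first three facts can be found in \cite[Chapter 15]{kaye} and
\cite[Chapter 1]{ks06}. In them, $M$ is a countable recursively saturated
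model of PA.

\begin{enumerate}
\item {\em Homogeneity.} If $\bar a$ and $\bar b$ have the same type in
$M$, then some automorphism sends $\bar a$ to $\bar b$.

\item {\em Chronic resplendence.} Let $\Sigma$ be a recursive theory in a
finite language extending that of $(M,\bar a)$. If $\Sigma$ is consistent
with the theory of $(M,\bar a)$, then $(M,\bar a)$ has a recursively
saturated expansion which satisfies $\Sigma$.

\item {\em Uniqueness.} If $M\prec_e M'$, where $M'$ is also countable and
recursively saturated, then $(M',\bar a)\cong(M,\bar a)$ for every finite
tuple $\bar a$ from $M$. [The two structures have the same theory and the
same standard system.]

\item {\em Ramsey's theorem} \cite[Chapter 2]{ks06}. Let $n$ be standard.
In a model of $\PA^*$, every definable two-colouring of the increasing
$n$-tuples from a definable unbounded set has a definable unbounded
homogeneous set.

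\item {\em Cofinal extensions} [Kotlarski and Schmerl; see
\cite[Chapter 1]{ks06}]. If $K$ is a cofinal elementary submodel of a model
$K'$ of PA, and $X\subseteq K$ is inductive, then there is exactly one
$X'\subseteq K'$ with $(K,X)\prec(K',X')$.
\end{enumerate}

\subsection{Ladders}

We need truth classes that can be shortened in a controlled way. Iterated
Turing jumps are a convenient source of them.

For $Y\subseteq M$ and $k\in M$ put
\[ Y_k=\{x\mid\pr kx\in Y\},\qquad
   Y\res k=\{\pr ix\in Y\mid i<k\}. \]
The sets $Y_k$ are the {\em sections} of $Y$. Using a universal $\Sigma_1$
formula with an extra predicate, define the jump $Y'$ in the usual way.
For inductive $Y$, the sections of $Y'$ are exactly the sets which are
$\Sigma_1$ definable in $(M,Y)$. The index of the section is obtained
effectively from the formula and its parameters.

\begin{definition}
A {\em ladder of height $e$} on $M$ is an inductive set $J$ such that
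$J=J\res e$ and $J_k=(J\res k)'$ for all $k<e$.
\end{definition}

Being a ladder of height $e$ is expressed by a recursive set of first order
conditions on $(M,J,e)$. If $d\leq e$, then $J\res d$ is a ladder of height
$d$. For each standard $e$ there is exactly one ladder of height $e$, and
it is $0$-definable in $M$.

\begin{lemma}
\label{post}
Let $J$ be a ladder of height $e$. Let $n\geq1$ be standard, and let
$k+n\leq e$. Then every set which is $\Sigma_n$ definable in $(M,J\res k)$
is a section of $J_{k+n-1}$.
\end{lemma}

Proof: For $n=1$ this is the definition of $J_k$. A $\Sigma_{n+1}$ set has
the form $\{x\mid\exists y\ \pr xy\notin Z\}$, where $Z$ is $\Sigma_n$. By
induction $Z$ is a section of $J_{k+n-1}$. So the given set is $\Sigma_1$
in $(M,J\res(k+n))$, and is therefore a section of $J_{k+n}$. $\Box$

\begin{lemma}
\label{saturated}
If $M$ has a ladder of nonstandard height, then $M$ has an inductive truth
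class, and so is recursively saturated.
\end{lemma}

Proof: The proof of Lemma~\ref{post} is effective. Taking $k=0$, we get
recursive functions $m$ and $p$ such that, for each standard $i$, the
formula $\varphi_i$ defines $(J_{m(i)})_{p(i)}$. Represent these functions
in PA. Then $\{\pr ix\mid x\in(J_{m(i)})_{p(i)}\}$ is a truth class which
is definable in $(M,J)$. Now use Lemma~\ref{truth}. $\Box$

\subsection{Shortening a ladder}

The following lemma is a version of an observation about satisfaction
classes used in \cite{schmerl}.

\begin{lemma}
\label{shorten}
Let $J$ be a ladder of nonstandard height $e$ on $M$. Suppose that $X$ is
definable in $(M,J\res d)$ for arbitrarily small nonstandard $d$. Then $X$
is definable in $M$.
\end{lemma}

Proof: Consider any such $d$ with $2d\leq e$. By Lemma~\ref{post}, $X$ is a
section of $J_k$ for some $k<2d$. Since $X$ is definable in $(M,J)$,
induction in $(M,J)$ gives a least $k<e$ such that $X$ is a section of
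$J_k$. This $k$ is below $2d$ for arbitrarily small nonstandard $d$, so it
is standard. But for standard $k$ the set $J_k$ is definable in $M$.
$\Box$

\subsection{The starting model}

\begin{lemma}
\label{start}
Let $M$, $\bar a$, $\bar b$ be as in Theorem~\ref{main}. There are a ladder
$J$ of nonstandard height on $M$ and an automorphism $j$ of $(M,J)$ such
that $j(\bar a)=\bar b$ and $j$ has small fixed points.
\end{lemma}

Proof: Let $\Sigma$ say that $J$ is a ladder of height $e$, that $e>n$ for
each standard $n$, and that $j$ is an automorphism which preserves $J$ and
sends $\bar a$ to $\bar b$. Any finite part of $\Sigma$ holds in an
expansion of $M$: take $e$ standard and large, take the $0$-definable
ladder of height $e$, and get $j$ from homogeneity.

By chronic resplendence, $M$ has a recursively saturated expansion which
satisfies $\Sigma$. Given a nonstandard $d$, the type
\[ \{j(x)=x,\ x<d\}\cup\{x>n\mid n\in\omega\} \]
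is finitely satisfied by standard numbers. So it is realized. $\Box$

\subsection{What the construction must deliver}

The next two sections prove the following.

\begin{proposition}
\label{tower}
Let $M$ be a countable model with a ladder $J$ of nonstandard height. Let
$j$ be an automorphism of $(M,J)$ with small fixed points. Then there are
a model $M_\infty$ and an automorphism $f_\infty$ of $M_\infty$ with these
properties.
\begin{enumerate}
\item $M_\infty$ is countable and recursively saturated, $M\prec_e
M_\infty$, and $f_\infty$ extends $j$.
\item For $r\neq0$, all the fixed points of $f_\infty^r$ lie in $M$.
\item For $r\neq0$, every class of $M_\infty$ which is invariant under
$f_\infty^r$ is definable in $M_\infty$.
\end{enumerate}
\end{proposition}

Let us see that this yields Theorem~\ref{main}. Take $J$ and $j$ from
Lemma~\ref{start}, and apply the proposition. Since $M$ is an initial
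segment of $M_\infty$, every power of $f_\infty$ has small fixed points.

Let $r\neq0$. If $f_\infty^r$ extended to an elementary self-embedding of a
recursively saturated proper elementary end extension of $M_\infty$, then
Proposition~\ref{obstruction} would give a truth class invariant under
$f_\infty^r$. By property 3 this class would be definable, contrary to
Lemma~\ref{truth}.

By uniqueness there is an isomorphism $\pi:M_\infty\to M$ which fixes
$\bar a$ and $\bar b$. Then $f=\pi f_\infty\pi^{-1}$ sends $\bar a$ to
$\bar b$, and has both the properties claimed in Theorem~\ref{main}.

For the second remark after the theorems, let $j$ be the identity and
choose $\pi$ with $\pi(a)=a$. By property 2, the set of fixed points of $f$
is then $\pi[M]$, an elementary initial segment containing $a$.

\section{The tower}

\subsection{The successor step}

We obtain $M_\infty$ as the union of a chain of length $\omega$. Every
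stage has a ladder of nonstandard height, which keeps it recursively
saturated. The heights decrease towards the standard cut, so no ladder
survives to the union.

The passage from one stage to the next uses the following lemma. It is the
arithmetical counterpart of the successor step in \cite{solovay}, and we
prove it in section~\ref{ramsey}.

\begin{lemma}
\label{main_lemma}
Let $(A,P)$ be a countable model of $\PA^*$, and let $j$ be an automorphism
of $(A,P)$. Then there are a countable model $(A^*,P^*)$ and an
automorphism $j^+$ of it such that:
\begin{enumerate}
\item $(A^*,P^*)$ is a proper elementary end extension of $(A,P)$.
\item Every subset of $A$ coded in $A^*$ is definable in $(A,P)$.
\item $j^+$ extends $j$.
\item For $r\neq0$, all the fixed points of $(j^+)^r$ lie in $A$.
\end{enumerate}
\end{lemma}

\subsection{The stages}

Let $M$, $J$ and $j$ be as in Proposition~\ref{tower}. Since $M$ is
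countable and $j$ has small fixed points, we can choose nonstandard fixed
points
\[ e_0>e_1>e_2>\cdots \]
of $j$, all below the height of $J$, such that every nonstandard element of
$M$ exceeds some $e_n$.

We define $M_n$, $J^n$ and $f_n$ by recursion, maintaining these
requirements:
\begin{enumerate}
\item $M_n$ is countable, and $(M,J\res e_n)\prec(M_n,J^n)$. In particular,
$J^n$ is a ladder of height $e_n$ on $M_n$.
\item $f_n$ is an automorphism of $(M_n,J^n)$ which extends $j$.
\item For $r\neq0$, all the fixed points of $f_n^r$ lie in $M$.
\end{enumerate}

Start with $M_0=M$, $J^0=J\res e_0$ and $f_0=j$.

Given stage $n$, apply Lemma~\ref{main_lemma} to $(M_n,J^n)$ and $f_n$.
Call the resulting structure $(M_{n+1},I)$ and the resulting automorphism
$f_{n+1}$. Then shorten the ladder, by setting
\[ J^{n+1}=I\res e_{n+1}. \]

We have $(M,J\res e_n)\prec(M_{n+1},I)$. The shortened ladders are defined
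in these two structures by the same formula, with the parameter
$e_{n+1}\in M$. This gives requirement 1. Requirement 2 holds because
$f_{n+1}$ preserves $I$ and fixes $e_{n+1}$. A fixed point of $f_{n+1}^r$
lies in $M_n$ by the lemma, and hence in $M$ by the inductive hypothesis.
This gives requirement 3.

\subsection{The union}

Let $M_\infty=\bigcup_nM_n$ and $f_\infty=\bigcup_nf_n$. Each $M_n$ is an
elementary initial segment of $M_\infty$, and $f_\infty$ maps it onto
itself.

Each $M_n$ is recursively saturated by Lemma~\ref{saturated}. A recursive
type has only finitely many parameters, so $M_\infty$ is recursively
saturated too. Properties 1 and 2 of Proposition~\ref{tower} follow.

\subsection{The invariant classes}

It remains to check property 3. Let $r\neq0$, and let $X$ be a class of
$M_\infty$ which is invariant under $f_\infty^r$.

Fix $n$, and take $c\in M_{n+1}\setminus M_n$. The set $X\cap[0,c]$ has a
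code below $2^{c+1}$, and this code belongs to $M_{n+1}$. So $X\cap M_n$ is
coded in $M_{n+1}$. By clause 2 of Lemma~\ref{main_lemma}, it is defined in
$(M_n,J^n)$ by some formula $\psi_n(x,p_n)$.

Keeping the formula $\psi_n$ fixed, we take $p_n$ to be the {\em least}
parameter for which it defines $X\cap M_n$. [There is a least one, by
induction in $(M_n,J^n)$.] Now $f_n^r$ is an automorphism of $(M_n,J^n)$
which preserves $X\cap M_n$. It must therefore fix $p_n$. By requirement 3,
\[ p_n\in M. \]
This is where we use the fact that the tower adds no fixed points.

By requirement 1, the formula $\psi_n(x,p_n)$ defines $X\cap M$ in
$(M,J\res e_n)$. This is so for every $n$. Hence Lemma~\ref{shorten} gives
a formula $\theta(x,q)$ of arithmetic, with $q\in M$, which defines
$X\cap M$ in $M$.

For each $n$, the sentence
\[ \forall x\ [\psi_n(x,p_n)\iff\theta(x,q)] \]
holds in $(M,J\res e_n)$, and hence in $(M_n,J^n)$. So $\theta(x,q)$
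defines $X\cap M_n$ in $M_n$. Since $M_n\prec M_\infty$ for all $n$, it
defines $X$ in $M_\infty$. This proves Proposition~\ref{tower}, given
Lemma~\ref{main_lemma}.

\section{Using Ramsey's theorem}
\label{ramsey}

\subsection{The idea}

We now prove Lemma~\ref{main_lemma}. No novelty is claimed for this
section. We follow the plan of \cite[Section 5]{solovay}, with Ramsey's
theorem in the role of weak compactness. The model obtained is one of
Gaifman's iterated ultrapowers \cite{gaifman}.

Throughout, $(A,P)$ is a countable model of $\PA^*$. Formulas, terms and
definability refer to this structure. We write $\bar x$ for an increasing
tuple $x_1<\cdots<x_n$.

\subsection{Thinning}

\begin{lemma}
\label{thin}
Let $\chi(u,\bar x)$ be a formula, and let $B\subseteq A$ be unbounded and
$0$-definable. There is an unbounded $0$-definable $B'\subseteq B$ with the
following property. If $z\in B'$, if $\bar x$ and $\bar y$ are increasing
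tuples from $B'$ above $z$, and if $u\leq z$, then
\[ \chi(u,\bar x)\iff\chi(u,\bar y). \]
\end{lemma}

Proof: We may assume $n\geq1$. Call an increasing $(2n+1)$-tuple
$z,\bar x,\bar y$ from $B$ {\em good} if the displayed equivalence holds
for all $u\leq z$. Ramsey's theorem gives a definable unbounded homogeneous
set $B'\subseteq B$. Replace the parameter in its definition by the least
parameter for which that formula defines an unbounded homogeneous subset of
$B$. This makes $B'$ $0$-definable.

Let $z=\min B'$. Working inside $(A,P)$, take $2^{z+1}+1$ consecutive
blocks from $B'$ above $z$, each with $n$ elements. A block $\bar x$
determines the set $\{u\leq z\mid\chi(u,\bar x)\}$. By the pigeonhole
principle, two of the blocks determine the same set. So some tuple from
$B'$ is good, and hence all are.

Finally, given $z$, $\bar x$ and $\bar y$ as in the statement, compare each
of $\bar x$ and $\bar y$ with a third tuple from $B'$ lying above both.
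$\Box$

\subsection{A sequence of length $\omega$}
\label{sequence}

List all the formulas $\chi_m(u,\bar x)$, for $m\in\omega$. Put $B_0=A$,
and obtain $B_{m+1}$ by applying Lemma~\ref{thin} to $\chi_m$ and $B_m$.

A {\em tail} is a set of the form $\{x\in B_m\mid x>z\}$. Tails are
unbounded, and the intersection of two tails contains a tail. For $a\in A$,
say that $\chi(a,\bar x)$ holds {\em eventually} if it holds for all the
increasing tuples $\bar x$ from some tail.

Suppose that $\chi$ is $\chi_m$. Choose $z\in B_{m+1}$ with $z\geq a$. Then
$\chi(a,\bar x)$ has a constant truth value on the increasing tuples from
$B_{m+1}$ above $z$. We draw two conclusions.
\begin{enumerate}
\item Exactly one of $\chi(a,\bar x)$ and $\neg\chi(a,\bar x)$ holds
eventually.
\item The set of $a$ for which $\chi(a,\bar x)$ holds eventually is
$0$-definable. [It is defined by ``there is a $z$ such that
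$\chi(a,\bar x)$ holds for all increasing $\bar x$ from $B_{m+1}$ above
$z$''.]
\end{enumerate}

\subsection{The model $(A^*,P^*)$}

Take constants for the elements of $A$, and new constants $\xi_i$ for
$i\in\mathbb Z$. Let $\Gamma$ consist of the sentences
$\chi(a,\xi_{i_1},\ldots,\xi_{i_n})$ such that $i_1<\cdots<i_n$ and
$\chi(a,\bar x)$ holds eventually. Taking $n=0$, we see that $\Gamma$
includes the elementary diagram of $(A,P)$.

A finite part of $\Gamma$ is satisfied in $(A,P)$ by interpreting its
$\xi$'s, in order, in a suitable tail. So $\Gamma$ has a model. Let
$(A^*,P^*)$ be the Skolem closure of $A\cup\{\xi_i\mid i\in\mathbb Z\}$ in
that model. It is a countable elementary extension of $(A,P)$. By the first
conclusion of section~\ref{sequence}, whenever $i_1<\cdots<i_n$,
\begin{equation}
\label{los}
(A^*,P^*)\models\chi(a,\xi_{i_1},\ldots,\xi_{i_n})
\quad\mbox{iff}\quad\chi(a,\bar x)\mbox{ holds eventually.}
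\end{equation}

\subsection{Supports}

Every element of $A^*$ has the form $t(a,\xi_p,\xi_{p+1},\ldots,\xi_q)$,
where $t$ is a term and $a\in A$. We then call the interval $[p,q]$ a
{\em support} of the element.

\begin{lemma}
\label{support}
An element of $A^*$ with two disjoint supports lies in $A$.
\end{lemma}

Proof: Suppose that
\[ t(a,\xi_p,\ldots,\xi_q)=t'(a',\xi_{p'},\ldots,\xi_{q'}),
\qquad q<p'. \]
By (\ref{los}) there is a tail on which $t(a,\bar x)=t'(a',\bar y)$
whenever $\bar y$ lies above $\bar x$. Any two choices of $\bar x$ have a
common $\bar y$ above them. So $t(a,\bar x)$ takes a single value $c\in A$
on that tail. By (\ref{los}) again, the element is $c$. $\Box$

\subsection{Proof of Lemma~\ref{main_lemma}}

We check the four clauses in turn.

\begin{enumerate}
\item By (\ref{los}), $\xi_0$ lies above $A$, so the extension is proper.
To see that it is an end extension, suppose that
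$w=t(a,\xi_p,\ldots,\xi_q)\leq c$, where $c\in A$.

Let $\chi_m(u,\bar x)$ be the formula $t((u)_0,\bar x)=(u)_1$. Choose
$z\in B_{m+1}$ with $z\geq\pr ac$. Since $t(a,\bar x)\leq c$ holds
eventually, some increasing tuple from $B_{m+1}$ above $z$ gives a value
$v\leq c$. Now $\pr av\leq z$, so Lemma~\ref{thin} shows that all such
tuples give the value $v$. Hence $w=v\in A$.

\item Let $s=t(a,\xi_p,\ldots,\xi_q)$. By (\ref{los}), an element $y$ of $A$
belongs to $s$ iff $y\in t(a,\bar x)$ holds eventually. By the second
conclusion of section~\ref{sequence}, this condition on $y$ is definable in
$(A,P)$ from $a$.

\item Define
\[ j^+(t(a,\xi_p,\ldots,\xi_q))=t(j(a),\xi_{p+1},\ldots,\xi_{q+1}). \]
This is Solovay's composite of the lift of $j$ with the shift. The right
side of (\ref{los}) does not mention the indices. It is also unchanged when
$a$ is replaced by $j(a)$, since it is a $0$-definable condition on $a$. So
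$j^+$ is well defined and elementary. It is onto, and it extends $j$.

\item Suppose that $(j^+)^r(w)=w$, where $r\neq0$, and let $[p,q]$ be a
support of $w$. For every $n$ we have $w=(j^+)^{rn}(w)$, so $[p+rn,q+rn]$
is also a support of $w$. For large $n$ it is disjoint from $[p,q]$. By
Lemma~\ref{support}, $w\in A$.
\end{enumerate}

This establishes Lemma~\ref{main_lemma}, and with it
Proposition~\ref{tower} and Theorem~\ref{main}. $\Box$

\section{Postscript: most automorphisms do extend}

We finish by proving Theorem~\ref{generic}. Let $M$ be countable and
recursively saturated. For $f\in{\rm Aut}(M)$, the set ${\rm Fix}(f)$ of
fixed points is closed under Skolem terms, and so is an elementary submodel
of $M$. The first lemma is a partial converse to
Proposition~\ref{obstruction}; it combines standard facts.

\begin{lemma}
\label{positive}
If $f$ preserves an inductive truth class, then $f$ is extendable. This is
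the case whenever ${\rm Fix}(f)$ is recursively saturated and cofinal in
$M$.
\end{lemma}

Proof: Let $T$ be an inductive truth class invariant under $f$. Apply
Lemma~\ref{main_lemma} to $(M,T)$ and $f$. By elementarity, $T^*$ is an
inductive truth class of $M^*$. So $M^*$ is recursively saturated, and
$f^+$ is the required extension.

Now suppose that $K={\rm Fix}(f)$ is recursively saturated and cofinal. By
Lemmas~\ref{start} and~\ref{saturated}, $K$ has an inductive truth class
$S$. By the last fact of section~\ref{facts}, there is a unique $T$ with
$(K,S)\prec(M,T)$, and this $T$ is an inductive truth class of $M$. Since
$f$ fixes $K$ pointwise, we also have $(K,S)\prec(M,f[T])$. Hence $f[T]=T$.
$\Box$

\begin{lemma}
For comeagre many $f\in{\rm Aut}(M)$, the model ${\rm Fix}(f)$ is
recursively saturated and cofinal in $M$.
\end{lemma}

Proof: For each $b\in M$, and for each finitely satisfiable recursive type
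$p(x,a)$ with $a\in M$, consider the open sets
\begin{eqnarray*}
D_b&=&\{f\mid f\mbox{ fixes some }x>b\},\\
D_{p,a}&=&\{f\mid f(a)\neq a,\mbox{ or }f\mbox{ fixes a realization of }
p(x,a)\}.
\end{eqnarray*}
There are countably many of them, and any $f$ in their intersection is as
required. So it suffices to show that each is dense.

Let $O=\{f\mid f(u)=v\}$ be a nonempty basic open set, and put
\[ \Delta(x)=\{\chi(u,x)\iff\chi(v,x)\mid\chi\mbox{ a formula of
arithmetic}\}. \]
If $x$ realizes $\Delta$, then by homogeneity some member of $O$ fixes $x$.

For $D_b$, it is enough by recursive saturation to show that
$\Delta(x)\cup\{x>b\}$ is finitely satisfiable. Apply
section~\ref{sequence} to $(M,\emptyset)$. The elements $u$ and $v$ have
the same type. So, by the second conclusion there, $\chi(u,x)$ holds
eventually iff $\chi(v,x)$ does. Thus any finite part of $\Delta$ is
satisfied throughout some tail, and tails are unbounded.

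For $D_{p,a}$, take any $h\in O$. If $h(a)\neq a$, then $h\in D_{p,a}$
already. Otherwise, consider a finite part of $p(x,a)$. Its least
realization is definable from $a$, so it is fixed by $h$, and therefore
satisfies $\Delta$. Hence $\Delta(x)\cup p(x,a)$ is finitely satisfiable.
It is realized in $M$, and so $O$ meets $D_{p,a}$. $\Box$

\medskip

The two lemmas together prove Theorem~\ref{generic}. They do not give a
criterion for a given automorphism to be extendable. For automorphisms with
small fixed points, preserving a truth class is necessary, and preserving
an inductive one is sufficient. We do not know whether either condition is
exact.

\end{document}
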